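# Sharp threshold for topological Mott insulators and the many-body skin effect in an interacting non-Hermitian Aubry-André-Harper model

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how much nonreciprocity a Mott insulator of the bosonic Aubry-André-Harper chain can withstand. Let $g$ be the imaginary gauge field and $\xi$ the decay length of the Hermitian Green function. For any repulsion, rational modulation and rational filling at which the Hermitian chain is a Mott insulator, we prove that the threshold is exactly $g_c=1/\xi$. Below it, the ring has a size-independent line gap at every boundary twist, the many-body Chern numbers keep their Hermitian value, and the open chain has no macroscopic skin effect. Above it, the ring carries a persistent current, gap closings are dense, and the center of mass of the open chain shifts by a finite fraction of its length. The proofs use neither integrability nor a small parameter.

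## I. Introduction

Nonreciprocal hopping delocalizes particles on a ring [2] and piles them up at the end of an open chain [3]. Repulsion competes with both effects. Zhang *et al.* [1] studied this competition numerically in the bosonic Aubry-André-Harper (AAH) chain. They found a skin superfluid, and topological Mott insulators (TMIs) whose Chern numbers appeared independent of the non-Hermiticity. Related TMIs were studied in Ref. [4].

Other work suggests a threshold. Lehrer and Nelson analyzed a non-Hermitian Mott transition of bosons [5], and Fukui and Kawakami solved one in the Hubbard chain [6]. Nakamura and Hatano conjectured that the critical field is the inverse Hermitian correlation length and checked this in integrable chains [7]. Takasan, Nakagawa and Kawakami derived such a relation within sine-Gordon theory [8]. For unidirectional hopping, Zheng *et al.* located the Mott transition by the Bethe ansatz and found numerically that the skin effect disappears there [9]. A similar suppression occurs for fermions [10]. To our knowledge, no sharp criterion has been proved for a nonintegrable lattice model.

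We prove such a criterion for the model of Ref. [1], assuming only that its Hermitian counterpart is a Mott insulator. The results are as follows. (i) The ring energy density is independent of $g$ precisely for $|g|\le1/\xi$. This is the Nakamura-Hatano relation, with $\xi$ defined by the Green function at energies in the gap. (ii) The skin effect under open boundary conditions (OBCs) starts at the same point. (iii) Under periodic boundary conditions (PBCs), the line gap and Chern numbers survive up to this point, and gap closings are dense beyond it. (iv) The breakdown occurs at the parameters of Ref. [1], so the independence reported there has a limited range.

Section II defines the model and states five lemmas. Section III gives the results, and Sec. IV concludes. The Appendices contain the remaining proofs.

## II. Model and method

### A. Hamiltonian and Mott condition

The Hamiltonian is

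$$H=-t\sum_j\big(e^{g}a^\dagger_{j+1}a_j+e^{-g}a^\dagger_ja_{j+1}\big)+\sum_j\Big[v_jn_j+\frac U2n_j(n_j-1)\Big],\tag{1}$$

with $t,U>0$ and $v_j=V\cos(2\pi\alpha j+\delta)$. The hoppings $J$ and $J(1-\gamma)$ of Ref. [1] correspond to $t=J\sqrt{1-\gamma}$ and $e^{-2g}=1-\gamma$. Let $q$ be a common denominator of $\alpha$ and the filling $\rho=m/q$. We take $L\in q\mathbb Z$ and $N=\rho L$. Constants $C,c>0$ may change from line to line and never depend on $L$.

By the Perron-Frobenius theorem, the ground state is simple and has positive left and right eigenvectors. Its energy on the ring, $E_N(g)$, is real, even and concave in $g$.

Let $S$ be a set of space-time points, half of them sources ($a^\dagger$) and half sinks ($a$). We write $G_S$ for their time-ordered biorthogonal ground-state expectation. Imaginary time is generated by $H-\mu\hat N$, and equal-time operators are normal ordered. For one sink $u$ and one source $v$ we write $G(u,v)$, with $u-v=(x,\tau)$, $|x|\le L/2$ and $|u-v|=|x|+|\tau|$. The Mott condition is:

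**(M)** At $g=0$ and some $\mu_0$, $G(u,v)\le Ce^{-c|u-v|}$ on all large rings.

Take the largest value of $G$ at $g=\mu=0$ with displacement $(x,\tau')$, and let $\Gamma(x,\tau)$ be its upper limit as $L\to\infty$ and $\tau'\to\tau$. It is even in $x$. Define

$$\mathcal D=\{(\mu,g):\ \Gamma(x,\tau)e^{\mu\tau+gx}\le Ce^{-c(|x|+|\tau|)}\text{ for some }C,c\},\qquad \frac1\xi=\sup_{(\mu,g)\in\mathcal D}g.\tag{2}$$

The set $\mathcal D$ is open, convex and symmetric in $g$. The length $\xi$ is a property of the Hermitian chain alone.

### B. Correlation inequalities

Our first tool is a Lee-Yang property [11-14]. Related methods have recently given spectral gap bounds for quantum Hamiltonians [15]. The next two lemmas hold for all real $g$, all particle numbers and both boundary conditions (Appendix A).

**Lemma 1.** For additional sinks $u,u'$ and sources $v,v'$,

$$\Big|\sqrt{G_S\,G_{Suvu'v'}}-\sqrt{G_{Suv}\,G_{Su'v'}}\Big|\le\sqrt{G_{Suv'}\,G_{Su'v}}.\tag{3}$$

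**Lemma 2.**

(a) $E_N$ is convex in $N$.

(b) Every other eigenvalue in the $N$-particle sector has real part at least $E_N+\Delta/2$, where $\Delta=E_{N+1}+E_{N-1}-2E_N$.

(c) For $n$ sinks and $n$ sources, let $A_{ij}=r_is_j\sqrt{G(u_i,v_j)}$ with any $r_i,s_j>0$. If $\sum_{j\ne i}A_{ij}\le A_{ii}/2$ for every $i$, then their joint expectation satisfies $G_{2n}\ge\prod_i[G(u_i,v_i)/4]$.

### C. Path sums and pressure

Represent $a_j^\dagger$ by $z_j$ and $a_j$ by $\partial/\partial z_j$. Let $K_B(n,n')$ be the coefficient of $z^n$ in $e^{-B(H-\mu\hat N)}z^{n'}$. It is a positive sum over paths of labeled particles, with weight $te^{\pm g}$ per hop. Fix a $q$-periodic occupation pattern $n^0$ with $m$ particles per cell. Appendix B proves the next two lemmas.

**Lemma 3.** There is a finite convex function $p(\mu,g)$, even in $g$, with the following properties on the ring.

(a) $\mu N'-E_{N'}(g)\le Lp(\mu,g)+o(L)$, uniformly in $N'$.

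(b) At every rational filling, $e(g)=\lim E_N(g)/L$ exists and equals $\max_\mu[\mu\rho-p(\mu,g)]$.

(c) For $\mu=0$ and any $\epsilon>0$, $K_B(n^0,n^0)\ge e^{-BLe(g)-o(L^2)}$ for some $B=\epsilon L+o(L)$.

**Lemma 4.** Divide a space-time region of area $BL$ into rows of blocks of duration $\beta$, each row preceded by a unit time interval. Let $\mu$ and $g$ be bounded, and within $\eta$ of constants $(\mu_b,g_b)$ on each block $b$. Insert $s$ sources or sinks outside the unit intervals, at most one per site and unit time. Start from a polynomial $f$ with nonnegative coefficients and sum over final configurations. The total weight $\mathcal W$ satisfies

$$\ln\mathcal W\le\ln f(1)+\sum_b|b|\,p(\mu_b,g_b)+\epsilon' BL+C_\beta(\#\text{blocks}+s),\tag{4}$$

where $\epsilon'\to0$ if $\eta\to0$ and then $\beta\to\infty$.

Since $e(g)\le e(0)$, we always have $p\ge\mu\rho-e(0)$. Let $\mathcal F$ be the closed convex set of $(\mu,g)$ where equality holds. Then $e(g)=e(0)$ exactly when $(\mu,g)\in\mathcal F$ for some $\mu$. The section of $\mathcal F$ at $g=0$ is the Hermitian Mott window $[\mu_-,\mu_+]$.

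Finally, put

$$Y_r=\sup_{u,v}(1+|u-v|)^{2r}G(u,v).$$

Call $(\mu,g)$ *regular* if $\limsup_LY_r<\infty$ for all $r\ge3$.

**Lemma 5** (Appendix C). Regularity persists under small changes of $\mu$, $g$ and $\delta$, with locally uniform bounds. Under (M), every point of $\mathcal D$ is regular and lies in $\mathcal F$. At these points $E_N(g)-E_N(0)=O(L^{-r})$ for every $r$.

## III. Results and discussions

### A. Stable ground states

Without assuming (M), define $g_c=\sup\{g:e(g)=e(0)\}$. For $g>g_c$, concavity makes $e$ strictly decreasing. The current per site, $-e'(g)$, is then positive.

**Theorem 1.** Under (M), $0<\xi<\infty$ and $g_c=1/\xi$.

*Proof.* Condition (M) gives $1/\xi>0$, and $\mathcal D\subset\mathcal F$ gives $g_c\ge1/\xi$. The hard-core bound (8) below shows that $g_c$ is finite: at half filling it makes $p$ grow like $e^{|g|}$.

The reverse inequality is proved in Appendix D. The idea is that for $g>1/\xi$, carrying one particle over a long distance gains more weight than it costs. Lemma 2(c) allows us to repeat this process at positive density, which lowers the energy density. ∎

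### B. Skin effect under OBCs

Let $\psi$ be the normalized Hermitian ground state of the open chain and $X=\sum_jjn_j$. The right ground state of $H$ is $e^{gX}\psi$. Let $\langle\cdot\rangle_g$ be the normalized expectation in this state.

**Theorem 2.** Assume (M).

(a) If $|g|<1/\xi$, then $L^{-1}\sum_j\chi(j/L)\langle n_j\rangle_g\to\rho\int_0^1\chi$ for every $\chi\in C^1[0,1]$.

(b) If $g>1/\xi$, then $\liminf L^{-2}\sum_j(j-L/2)\langle n_j\rangle_g>0$.

*Proof.* We first show that the flat pattern has Fock amplitude

$$\psi(n^0)\ge e^{-CL\ln L}.\tag{5}$$

Joining copies of an open chain of length $\ell\in q\mathbb Z$ and using Lemma 3(a) gives $H-\mu\hat N\ge-\ell p(\mu,0)$. Conversely, cutting a long ring into open chains costs at most $C$ per cut. With Lemma 2(a), the open-chain energy is therefore $E^{\rm o}=Le(0)+O(1)$.

For $j\in q\mathbb Z$, let $Q_j$ be the number of particles in $[1,j]$ minus $\rho j$. Apply the operator bound with $\mu=\mu_\pm$ on the two sides of $j$. This gives

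$$(\mu_+-\mu_-)\langle|Q_j|\rangle_0\le C+t\langle n_j+n_{j+1}\rangle_0,$$

where $\mu_+>\mu_-$ by Lemma 5. Sum over $j$. As there are at most $e^{CL}$ configurations, one with amplitude at least $e^{-CL}$ lies within $CL$ hops of $n^0$. By the eigenvalue equation, one hop changes the amplitude by at most a factor $CL^2$. This proves (5).

(a) Let $\Phi=\sum_jL\varphi(j/L)n_j$, with $\varphi\in C^1$ and $\max|\varphi'|<g_1<1/\xi$. Choose $\mu$ with $(\mu,g_1)\in\mathcal D$, and put $B=kL$. Then

$$e^\Phi\psi=e^{B(E^{\rm o}-\mu N)}\,e^\Phi e^{-B(H(0)-\mu\hat N)}\psi .$$

Switch on the gauge transformation linearly in the time $\sigma$. The last two operators become an evolution with local fields

$$\Big(\mu+\varphi(j/L)/k,\ \ (\sigma/B)\,\varphi'(j/L)+o(1)\Big).$$

For large fixed $k$ these fields lie in $\mathcal D\subset\mathcal F$, where $p$ is linear. Apply Lemma 4 with wide blocks. Coefficient sums and Fock norms differ by factors $e^{O(L\ln L)}$, so

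$$\ln\|e^\Phi\psi\|\le\rho L^2\int_0^1\varphi+o(L^2).$$

Equation (5) gives the opposite inequality. Now take $\varphi(x)=gx+\lambda\chi(x)$ with small $\lambda$. The left side is convex in $\lambda$, so its derivative at $\lambda=0$, divided by $L^2$, converges to that of the limit. This is (a).

(b) Take the ring paths of Lemma 3(c), with $B\simeq\epsilon L$. Doubling $t$ and halving $U$ leaves their total weight below $e^{CBL}$, by Eq. (B1). Hence half of the weight comes from paths with at most $CBL$ hops and $\int\sum_jn_j^2\,d\sigma\le CBL$.

Each such path crosses some cell boundary at most $CB$ times. By translation invariance, at the price of a factor $L$, we may take this to be the bond $(L,1)$.

Freeze the particles that cross this bond at their initial sites. Their discarded trajectories have total weight at most $2^Ne^{CB^2}$. By the Schwarz inequality, freezing raises the action by at most $CB\sqrt{BL}$. The result is a path of the open chain, so

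$$\sum_nK^{\rm o}_B(n,n^0)\ge e^{-BL[e(g)+C\sqrt\epsilon]-o(L^2)}.$$

The vector $e^{gX}\psi$ is a positive eigenvector of $K^{\rm o}_B$ with eigenvalue $e^{-BE^{\rm o}}$. With (5),

$$\ln\|e^{gX}\psi\|\ge\tfrac12g\rho L^2+\epsilon\,[e(0)-e(g)-C\sqrt\epsilon]\,L^2-o(L^2).$$

By Theorem 1 the bracket is positive for small $\epsilon$. Convexity in $g$ gives $g\langle X\rangle_g\ge\ln\|e^{gX}\psi\|$, which proves (b). ∎

### C. Non-Hermitian TMIs

Add a boundary twist $\theta$ to the ring. After a similarity transformation, the Hamiltonian $H(w)$ depends only on $w=e^{gL+i\theta}$ and is holomorphic for $w\neq0$. Order its eigenvalues $\mathcal E_0,\mathcal E_1,\dots$ by real part, with multiplicity, and put $E=E_N(0)$.

**Theorem 3.**

(a) Assume (M) and $|g|<1/\xi$. For all large $L$ and all $\theta$,

$$|\mathcal E_0-E|\le e^{-cL},\qquad {\rm Re}\,(\mathcal E_1-\mathcal E_0)\ge c.\tag{6}$$

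(b) If the hypotheses of (a) hold for every $\delta$, then for large $L$ the four Chern numbers $C_{rr},C_{ll},C_{rl},C_{lr}$ on the $(\theta,\delta)$ torus equal the Chern number at $g=0$.

(c) Let $g_c<g_1<g_2$. For every large $L$ there are $g\in(g_1,g_2)$ and $\theta$ with ${\rm Re}\,\mathcal E_1={\rm Re}\,\mathcal E_0$. This part does not require (M).

*Proof.* (a) Choose $|g|<g_1<1/\xi$. Expand in winding numbers:

$$Z_\beta(w)={\rm Tr}\,e^{-\beta(H(w)-E)}=\sum_WZ_Ww^W,\qquad Z_W=Z_{-W}\ge0.$$

By Lemma 5, an interval of $\mu$ is regular at both $0$ and $g_1$. Thus $\Delta\ge c$ at both points, and Lemma 2(b) gives a line gap there. Also $E_N(g_1)-E=o(L^{-2})$, and the dimension is at most $e^{CL}$.

For a large constant $k$ and $kL\le\beta\le L^2$, it follows that $Z_\beta(1)=1+O(e^{-L})$ and $Z_\beta(e^{g_1L})\le2$. The second bound controls all terms with $W\ne0$. Hence

$$Z_\beta(w)=1+O(e^{-cL})\qquad\text{for } \big|\ln|w|\big|\le|g|L.\tag{7}$$

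For $|w|=1$ the spectrum is real. Using (7) at $\beta=kL$ and $2kL$ shows that one Boltzmann factor is $1+O(e^{-cL})$ and the others sum to $O(e^{-cL})$. So $\mathcal E_0+\mathcal E_1\ge2E+c$ on this circle.

On $|w|=e^{\pm g_1L}$, entrywise domination gives ${\rm Re}(\mathcal E_0+\mathcal E_1)\ge2E_N(g_1)=2E-o(1)$.

The function $-{\rm Re}(\mathcal E_0+\mathcal E_1)$ is the logarithm of the spectral radius of $\Lambda^2e^{-H(w)}$. The logarithm of the spectral radius of a holomorphic matrix function is subharmonic [17]. The maximum principle on the two annuli therefore gives

$${\rm Re}(\mathcal E_0+\mathcal E_1)\ge2E+c\,(1-|g|/g_1)-o(1).$$

Equation (7) at $\beta=L^2$ gives ${\rm Re}\,\mathcal E_0\le E+C/L$, and the gap in (6) follows. After enlarging $k$, Eq. (7) reads $e^{-\beta(\mathcal E_0-E)}=1+O(e^{-cL})$ on a whole interval of $\beta$. This gives the first bound in (6).

(b) The proof of (a) used only the bounds supplied by regularity. These are locally uniform in $\delta$, so compactness makes (6) uniform in $\delta$ and in $|g'|\le|g|$. The rank-one ground-state projector is then continuous in $(\theta,\delta,g')$. The bundle of right eigenvectors therefore keeps its Chern number. Since $H(g,\theta)^\dagger=H(-g,\theta)$, so does the bundle of left eigenvectors. The mixed curvatures belong to other connections on these two bundles and give the same integer [18].

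(c) Otherwise $\mathcal E_0(w)$ is holomorphic and single valued on $e^{g_1L}<|w|<e^{g_2L}$, and it is bounded by $CL^2$. Cauchy's estimates make it constant up to $O(L^2e^{-cL})$ on the middle third of this range of $g$. For $w>0$, however, it equals $E_N(g)$, which varies there by an amount of order $L$. ∎

The biorthogonal polarization under OBCs is exactly independent of $g$, because $e^{gX}$ commutes with every $n_j$. It cannot detect this transition.

### D. Breakdown at the parameters of Ref. [1]

**Proposition 4.** Let $J=V=1$, $\alpha=\rho=1/3$ and $\delta=0$. For every $U>0$ and $0.91\le\gamma<1$, we have $g>g_c$.

*Proof.* Restricting $H$ to hard-core configurations can only raise its Perron-Frobenius ground energy. That energy is concave in the potential [19]. Averaging the potential over translations can therefore only raise it further. Free fermions then give, for $\rho<1$,

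$$e(g)\le\bar v\rho-\frac{2t\cosh g}{\pi}\sin\pi\rho,\tag{8}$$

where $\bar v$ is the mean potential. Here $\bar v=0$ and $2t\cosh g=1+t^2$, so $e(g)/\rho\le-(1+t^2)\,3\sqrt3/(2\pi)$.

Dropping the repulsion bounds $e(0)/\rho$ from below by the lowest one-body energy,

$$\lambda(t)=\tfrac14-\tfrac t2-\sqrt{(\tfrac34+\tfrac t2)^2+2t^2}.$$

At $t=0.3$ the first bound is below $-0.901$, while $\lambda>-0.895$. For $t\le0.3$, the first bound has slope greater than $-1/2$ and $\lambda$ has slope less than $-1/2$. Hence $e(g)<e(0)$ for all $t\le0.3$, that is, for $\gamma\ge0.91$. ∎

By Theorem 3(c), gap closings accumulate at each of these points as $L\to\infty$. The gapped TMI seen at $L=12$ in Ref. [1] therefore cannot persist for all $\gamma$ in long rings.

## IV. Conclusions

A single Hermitian length fixes the threshold for the ring energy, the line gap and the skin effect. In the variables of Ref. [1], the Mott insulator survives for $1-\gamma>e^{-2/\xi}$ and breaks down for $1-\gamma<e^{-2/\xi}$, with $\xi$ evaluated at hopping $J\sqrt{1-\gamma}$.

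Condition (M) is an input about the Hermitian chain. Appendix C verifies it at small hopping when the atomic limit is nondegenerate. We have not verified it along a whole topological cycle in $\delta$. The gap and density profile exactly at threshold, the skin effect when (M) fails, and the range $\gamma\ge1$ are not treated here.

## Appendix A: Half-plane property

Call a polynomial *stable* if it has no zero when all its variables have positive real part. Identically zero polynomials are allowed as limits. We use two published facts:

- If $f$ and $h$ are stable, so is $h(\partial)f$ [11].
- A stable quadratic form with nonnegative coefficients has at most one positive eigenvalue [13].

The operator $e^{-\tau H}$ preserves stability. Its one-body part acts by a linear substitution with nonnegative entries.

For the interaction we use Laguerre's argument; see Ref. [12] for the general theory. The operator $e^{-\epsilon n_j^2}$ is a limit of products of $1\pm\phi z_j\partial_j$ with $\phi\downarrow0$. Let $f(z)$ have degree $d<1/\phi$ and zeros $\zeta$ with ${\rm Re}\,\zeta\le0$. For ${\rm Re}\,z>0$, both

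$$\frac{f+\phi zf'}{zf}=\frac1z+\phi\sum_\zeta\frac1{z-\zeta},\qquad \frac{z(f-\phi zf')}f=(1-\phi d)z+\phi\sum_{\zeta\ne0}\frac1{1/z-1/\zeta}$$

have positive real part. The Trotter formula and Hurwitz's theorem prove the claim. Evolving $(\sum_jz_j)^N$ shows that the right ground state $f_R$ is stable, and likewise the left one $f_L$.

*Proof of Lemma 1.* Start from $f_R$. In time order, insert $1+s_vz_j$ for each source and $r_u+\partial_j$ for each sink. Finally apply $f_L(\partial)$ and set $z=0$. The result is stable in $(s,r)$.

Differentiate in $s_v$ and set $r_u=0$ for the points of $S$. What remains is a stable quadratic form in four variables with zero diagonal, so its determinant is nonpositive. Up to a positive factor, this determinant is

$$P_1^2+P_2^2+P_3^2-2P_1P_2-2P_2P_3-2P_3P_1,$$

where $P_1,P_2,P_3$ are the three products under the roots in (3). By Heron's formula, their square roots satisfy the triangle inequalities. This step is a known property of stable polynomials [13,14]. ∎

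*Proof of Lemma 2.* (a) Take $S=\emptyset$, $v=v'$ and $u=u'$. Then $G_4\le4G^2$. Letting $\tau\to\infty$ gives $E_{N+2}-E_N\ge2(E_{N+1}-E_N)$.

(b) Let $S$ and $S'$ consist of at most $N$ source-sink pairs each, at times $0$ and $\tau$. Put $h(S,S')=\sqrt{G_{S\cup S'}}$, which has a positive limit as $\tau\to\infty$. Remove a pair $\pi$ from $S$ and a pair $\pi'$ from $S'$. The two factors on the right of (3) propagate $N+1$ and $N-1$ particles, so

$$h(S,S')\,h(S-\pi,S'-\pi')=h(S-\pi,S')\,h(S,S'-\pi')+O(e^{-\Delta\tau/2}).$$

By induction, $h(S,S')=h(S,\emptyset)h(\emptyset,S')+O(e^{-\Delta\tau/2})$. Monomials with $N$ pairs span all operators on the sector. Thus $e^{-\tau(H-E_N)}$ approaches the ground-state projector at rate at least $\Delta/2$.

(c) Condition on the first pair, replacing $G(u,v)$ by $G_{u_1v_1uv}/G_{u_1v_1}$. By (3), $A_{ij}$ changes by at most $A_{i1}A_{1j}/A_{11}$. As in Gaussian elimination, the margins $A_{ii}-\sum_{j\ne i}A_{ij}$ do not decrease. On iterating, every pivot is at least half of its original diagonal entry. The product of the unscaled pivots is $\sqrt{G_{2n}}$. ∎

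## Appendix B: Pressure

The repulsion bounds the column sums of the generator by $CL$. This remains true if configurations are weighted by $\prod_j(n_j!)^\sigma$ at time $\sigma\in[0,1]$. Indeed, a hop from $j$ to $i$ then contributes at most $C(n_i+n_j+1)$, and $\ln n_j!$ is also dominated by $Un_j^2$. Therefore

$$\sum_nK_B(n,n')\le e^{CBL},\qquad K_1f\le e^{CL}f(1)\,e^{\sum_jz_j},\tag{B1}$$

where the second inequality is coefficientwise.

Let $\Xi(\beta,\mu,g)$ be the value of $K_\beta e^{\sum z_j}$ at $z=1$. To cut a bond, drop the interactions of all particles that cross it. Their sum then factors off and is at most $C_\beta$. Forbidding crossings gives a lower bound. Hence, for rings and intervals,

$$|\ln\Xi-LP(\beta,\mu,g)|\le C_\beta$$

for some function $P\geq0$.

By (B1), $P(\beta+\beta'+1)\le P(\beta)+P(\beta')+C$, so $p=\lim P/\beta$ exists. The function $P$ is convex in $\mu$ and in the logarithms of the hopping weights. It is thus continuous, and the limit is locally uniform. Reversing paths shows that $p$ is even in $g$.

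*Proof of Lemma 4 and Lemma 3(a).* Apply (B1) before each row. Within a row, drop the interactions of particles that cross a block boundary or meet a source or sink. This costs a factor $C_\beta$ per boundary, source or sink. The remaining blocks are independent, and each is bounded by its $\Xi$. This proves (4). Letting $B\to\infty$ gives Lemma 3(a). ∎

*Proof of Lemma 3(b,c).* We use Gurvits's capacity argument [16]. At $\mu=0$, apply $K_\beta$ to $\exp(\sum_cy_c\sum_{j\in c}z_j)$, where $c$ runs over cells. Set $z_j=x_c$ for $j\in c$, and call the result $\mathcal S(x,y)$.

Replacing each exponential $e^u$ by $(1+u/k)^k$ approximates $\mathcal S$ by stable polynomials. These are invariant under $(x,y)\to(e^{i\phi}x,e^{-i\phi}y)$. They therefore have only real zeros in each variable when the others are positive. The same holds after extracting coefficients in some of the variables.

By Newton's inequalities, the coefficients $a_i$ in any one variable have $i!\,a_i$ log-concave. Thus $i!\,a_i\le m!\,a_mr^{i-m}$ for some $r>0$ if $a_m>0$. It follows that

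$$a_m\ge\frac{m^me^{-m}}{m!}\,\inf_{z>0}z^{-m}\sum_ia_iz^i,$$

and this also holds if $a_m=0$.

Apply this bound variable by variable. The coefficient of $\prod_c(x_cy_c)^m$ in $\mathcal S$ is at least $e^{-CL}\inf\mathcal S/\prod_c(x_cy_c)^m$. By log-convexity and translation invariance, the infimum can be taken over constant $x$ and $y$. There $\mathcal S=\Xi$, with $xy=e^{\beta\mu}$.

Any pattern with $m$ particles per cell is connected to $n^0$ in unit time with weight at least $e^{-CL}$. Consequently

$$e^{-(\beta+2)E_N(g)}\ge K_{\beta+2}(n^0,n^0)\ge e^{-CL}\inf_\mu\,\Xi(\beta,\mu,g)\,e^{-\beta\mu N}.$$

The infimum is attained in a fixed bounded range, since $\Xi\ge1$ and $\Xi\ge e^{\beta\mu(N+L)-C\beta L}$. Let $L\to\infty$ and then $\beta\to\infty$. Together with part (a), this proves (b). Diagonal elements of $K$ are supermultiplicative in time, which gives (c). ∎

## Appendix C: Continuation below the threshold

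Varying $\mu$, $g$ or $\delta$ changes $H-\mu\hat N$ by on-site and nearest-neighbor terms $a_i^\dagger a_j$. The derivative of $G(u,v)$ is a sum of time integrals of truncated correlations with these terms. By (3), the correlation with a term at time $\sigma$ is at most

$$2\sqrt{G(u,v)\langle a_i^\dagger a_j\rangle}\;\mathcal B+\mathcal B^2,\qquad\mathcal B^2=G\big(u,(i,\sigma)\big)\,G\big((j,\sigma),v\big),\tag{C1}$$

in absolute value.

The function $(1+|u|)^{-3}$ is integrable over space-time. Summing (C1) gives, in integrated form,

$$|\dot Y_r|\le C_rY_3Y_r,\qquad r\ge3.\tag{C2}$$

At fixed $L$, $Y_r$ is finite exactly when $E_N-E_{N-1}<\mu<E_{N+1}-E_N$. It is locally bounded under this condition. A bound from (C2) passes to the endpoint of a parameter interval, so the condition cannot fail there.

It follows that regularity extends over a distance $c/\limsup_LY_3$, with uniform bounds. This is the first claim of Lemma 5.

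Next follow the segment from $(\mu_0,0)$ to a point of $\mathcal D$, as long as it is regular. For fixed $u,v$, a gauge transformation moves the variation of $g$ onto one bond far from both points. Then

$$\partial_gG-xG=L\int d\sigma\,\langle a_ua_v^\dagger\,;\mathcal J(\sigma)\rangle ,$$

where $\mathcal J$ is the current through that bond. By (C1) and regularity, the right side is $O(L^{-r})$ for every $r$. Also $\partial_\mu G=\tau G$. Thus $G$ equals $e^{\mu\tau+gx}$ times its value at $\mu=g=0$, up to an error that vanishes locally uniformly as $L\to\infty$.

Since $Y_4$ controls large separations,

$$\limsup_LY_3\le\sup_{x,\tau}\,(1+|x|+|\tau|)^6\,\Gamma(x,\tau)\,e^{\mu\tau+gx}.$$

The right side is uniformly bounded on the segment. The continuation step therefore has a uniform size, and the whole segment is regular.

The same gauge argument writes $-E_N''(g)$ as $L^2$ times the integrated truncated correlation of two antipodal currents. This is $O(L^{-r})$ for every $r$. As $E_N'(0)=0$, the energy estimate follows.

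Finally, regularity and Lemma 2(a) show that $N$ minimizes $E_{N'}(g)-\mu N'$ over all $N'$. Lemma 3(b) and Legendre duality give $p(\mu,g)=\mu\rho-e(0)$. This proves Lemma 5. ∎

The bound $|\dot Y_3|\le CY_3^2$ also holds for variations of $t$, and with an extra weight $e^{c|u-v|}$. Starting from $t=0$, it proves (M) at small $t$ whenever the atomic limit has a unique ground state of filling $\rho$ at some $\mu_0$.

## Appendix D: Breakdown above the threshold

Suppose that $g_c>1/\xi$. By convexity, $\mathcal F$ contains a point $(\mu,g_2)$ with $g_2>1/\xi$ and $\mu_-<\mu<\mu_+$. We derive a contradiction. Until Step 4, all expectations are Hermitian.

### Step 1: $(\mu,0)$ lies in $\mathcal D$

Fix $\tau>0$ and a site. Let $G_0$ be the on-site Green function at zero chemical potential, and suppose $G_0\ge e^{-\mu_+\tau}$.

Repeat its source and sink at spacing $R\in q\mathbb Z$, giving $n=\lfloor L/R\rfloor$ pairs. By (M), some $R\le C(1+\tau)$ satisfies the hypothesis of Lemma 2(c). Therefore

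$$(G_0/4)^n\le G_{2n}\le(1+N/n)^n\,e^{-\tau(E_{N+n}-E_N)}.$$

Lemma 3 gives $E_{N+n}-E_N\ge n\mu_+-o(L)$. With the Schwarz inequality, $\Gamma(x,\tau)\le C(1+\tau)e^{-\mu_+\tau}$. The same argument for holes treats $\tau<0$, with $\mu_-$ in place of $\mu_+$. Interpolating with (M) shows that $(\mu,0)\in\mathcal D$.

### Step 2: An array of particle transfers

Put $f=e^{\mu\tau}\Gamma$, so that $f\le Ce^{-c(|x|+|\tau|)}$. Let $k=\sup\{g:(\mu,g)\in\mathcal D\}$. Then $0<k<g_2$, and $f\le C_\eta e^{-(k-\eta)|x|}$ for every $\eta>0$. For $0<\epsilon<\min(1,k/3)$, interpolation gives

$$f\,e^{(k-\epsilon)|x|}\le C_\epsilon\, e^{-c\epsilon(|x|+|\tau|)/2k}.\tag{D1}$$

By the definition of $k$, there are arbitrarily large $\ell$, and times $\tau=O(\ell)$, with $f(\ell,\tau)=e^{-k\ell+o(\ell)}$. Fix such a pair. Choose a starting site and sequences $L\to\infty$, $\tau_L\to\tau$ that realize this upper limit.

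Set $\ell'=q\lceil\ell/q\rceil$. Choose $T_1\in[3\epsilon\ell/c,\,3\epsilon\ell/c+1)$ so that $\tau_L+T_1$ is an integer. We use three objects:

- A *step* is a source at $v$ and a sink at $v+(\ell,\tau_L)$.
- A *link* joins this sink to the next source, at $v+(\ell',\tau_L+T_1)$.
- A *chain* consists of $M$ consecutive steps.

Start chains every $2M\ell'$ sites, as many as fit on the ring, at each of the times $T,2T,\dots,IT$. Here $T=O(\ell)$ is an integer chosen below. If there are $n$ steps and the total duration is $B$, then $BL\le C\ell^2n$ for large $L$ and $I$.

Let $\varphi(j)$ rise with slope one across each strip of chains and fall back to zero across the next $M\ell'$ sites. Set $\varphi=0$ on any leftover sites. Apply Lemma 2(c) with

$$A_{ij}^2=G(u_i,v_j)\,e^{(k-\epsilon)[\varphi(u_i)-\varphi(v_j)]}.$$

The diagonal entries satisfy $A_{ii}^2=e^{-\epsilon\ell+o(\ell)}$.

By (D1), pairs farther apart than $\kappa\ell$, with $\kappa=6k/c$, contribute at most $e^{-\epsilon\ell}$ to each row sum of $A$ when $\ell$ and then $L$ are large. The limit $L\to\infty$ can be taken inside this sum, because $\varphi$ is bounded and $(\mu,0)$ is regular.

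Choose $T=O(\ell)$ and $M$ large enough that all closer pairs lie in one chain. Each row contains a bounded number of these pairs, of three types:

- Horizontal displacement $x\ge2\ell$, for which $A_{ij}^2\le e^{-2\epsilon\ell+o(\ell)}$.
- Horizontal displacement $x\le-\ell$, for which $A_{ij}^2\le Ce^{-(k-\epsilon)\ell}$.
- A link, for which $A_{ij}^2\le Ce^{-cT_1}\le Ce^{-3\epsilon\ell}$.

All are negligible against the diagonal. Hence

$$G_{2n}\ge e^{-n[k\ell+o(\ell)]}.\tag{D2}$$

### Step 3: Removing the links

By Lemmas 2(a) and 5, our ground state minimizes $H-\mu\hat N$ on all of Fock space. For $\lambda\ge1$ and any set $\Omega$ of sites,

$$H-\mu\hat N-\lambda\sum_{j\in\Omega}n_j\ge E_N-\mu N-C\lambda^2|\Omega|.\tag{D3}$$

To see this, let $\mathcal K$ be the left side with any coupling up to $\lambda$. Its ground states obey $\langle a_j^\dagger[\mathcal K,a_j]\rangle\ge0$. This gives $U\langle n_j(n_j-1)\rangle\le(C+\lambda)\max_i\langle n_i\rangle$, hence $\langle n_j\rangle\le C\lambda$. Integrating over the coupling proves (D3).

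Each link spans at most $q$ sites and lasts a time $T_1$. Let $\mathcal R$ be $U$ times the time-integrated occupation of these sites, summed over links. Write $G_{2n}[\,\cdot\,]$ for the path sum with an extra factor inserted.

The sources and sinks occur at $O(B)$ distinct times, with $O(L)$ particles present. By the arithmetic-geometric mean inequality, the product of their norms is at most $(1+CBL/n)^n\le(C\ell^2)^n$. With (D3),

$$G_{2n}[e^{\lambda\mathcal R}]\le(C\ell^2)^n\,e^{C\lambda^2T_1n}.$$

Hölder's inequality gives

$$G_{2n}[e^{-\mathcal R}]\ge G_{2n}^{1+1/\lambda}\;G_{2n}[e^{\lambda\mathcal R}]^{-1/\lambda}.$$

Take $\lambda=\epsilon^{-1/2}$. By (D2), the right side is at least $e^{-n\ell[k+C\sqrt\epsilon+o(1)]}$.

Now close each link by adding a particle that travels from the sink to the source within the sites of the link. Without interactions, its paths have total weight at least $e^{-CT_1}$. The added interactions cost at most $\mathcal R$.

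The original configuration is recovered by marking the added particle at the start of each link. By the same mean inequality, there are at most $(C\ell^2)^n$ markings. The expectation $\tilde G$, which has sources and sinks only at the ends of the chains, therefore satisfies

$$\tilde G\ge e^{-n\ell[k+C\sqrt\epsilon+o(1)]}.\tag{D4}$$

Here $C$ is independent of $\epsilon$, $\ell$ and $M$, and $o(1)$ refers to $\ell\to\infty$.

### Step 4: The contradiction

Apply the gauge transformation $\exp(g_2\sum_j\varphi(j)n_j)$. It multiplies $\tilde G$ by at least $e^{g_2\ell n}$. The new path sum has fields $(\mu,\pm g_2)$ or $(\mu,0)$, all of which lie in $\mathcal F$.

Use Lemma 4, with block boundaries at the kinks of $\varphi$. Take $\beta+1$ to be a multiple of $T$, so that the unit intervals can avoid the chain ends. The pressure term cancels the normalization $e^{B(E_N-\mu N)}$ up to $o(L)B$ in the exponent. The initial and final vectors contribute a factor independent of $I$. Divide by $n$, and let $I\to\infty$ and then $L\to\infty$. With (D4),

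$$\ell\,[\,g_2-k-C\sqrt\epsilon-o(1)\,]\le C\ell^2\epsilon'+C_{\beta,\ell}/M.$$

Fix $\epsilon$ and then $\ell$ so that the left side is positive. The right side tends to zero when $M\to\infty$ and then $\beta\to\infty$. This contradiction proves $g_c\le1/\xi$. ∎
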